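\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem*{rmk}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\kk}{\kappa}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the A Priori Estimates for a Compressible Liquid with Free Surface Boundary and of the Incompressible Limit}
\author{Claude}
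\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the energy estimates of Lindblad and Luo for a compressible liquid with a free surface and vorticity, in two and three dimensions and to all orders. The enthalpy serves as a defining function for the boundary, so that the second fundamental form is never differentiated, and the higher order wave equations are obtained in divergence form from conservation of mass. The divergence form suggests an explicit lower order correction of the energy. For the corrected energy the estimate is uniform in the sound speed, and the incompressible limit follows. Examples show that the uniform estimate is false without a correction.
\end{abstract}
\tableofcontents

\section{Introduction}
A drop of perfect compressible liquid in vacuum moves according to Euler's equations
\begin{equation}
D_tv=-\rho^{-1}\p p,\qquad D_t\rho+\rho\di v=0\qquad\text{in }\DD=\bigcup_{0\le t\le T}\{t\}\times\DD_t .
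\end{equation}
Here $D_t=\p_t+v^k\p_k$, repeated indices are summed, and the bounded domains $\DD_t\subset\RR^n$, $n=2,3$, are among the unknowns. The pressure is a smooth function of the density with $p(1)=0$ and $p'>0$. At the free surface $D_t$ is tangent to $\p\DD$ and $p=0$. All solutions are assumed smooth up to the boundary.

\subsection{Enthalpy form}
With $h=\int_1^\rho p'(\lambda)\lambda^{-1}d\lambda$ and $e(h)=\log\rho$ the problem becomes
\begin{equation}\label{euler}
D_tv=-\p h,\quad \di v=-e'(h)D_th\quad\text{in }\DD,\qquad
D_t\in T(\p\DD),\quad h=0\quad\text{on }\p\DD .
\end{equation}
Note that $e'=1/p'(\rho)>0$. For the estimate of order $r$ we assume, on the range of $h$, that
\begin{equation}\label{econd}
|e^{(j)}(h)|\le c_0\min\big(1,\sqrt{e'(h)}\,\big),\qquad 1\le j\le r+2 .
\end{equation}
For $r=4$ this is the hypothesis of \cite{LL}. We also require the physical sign condition $\nabla_Nh<0$ on $\p\DD_t$, where $N$ is the outer unit normal.

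\subsection{History and background}
For incompressible fluids, Wu \cite{W1,W2} solved the irrotational problem, and Christodoulou and Lindblad \cite{CL} found energy estimates that allow vorticity. Lindblad \cite{L} proved local existence for a compressible liquid; other constructions are in \cite{CHS,GLL}. The incompressible limit in a fixed domain goes back to Ebin \cite{Eb}. Lindblad and Luo \cite{LL} carried the energies of \cite{CL} over to compressible liquids and treated the limit with a free surface, and Luo \cite{Luo} extended their method to all orders and to water waves. Both papers rest on the elliptic and projection estimates of \cite{CL}, which involve derivatives of the second fundamental form.

Later proofs of the incompressible limit use other energies. Wang, Zhang and Zhao \cite{WZZ} work with a hyperbolic equation for the surface, and C.~Luo and J.~Zhang \cite{LZ} flatten the domain and use Alinhac's good unknowns; see also \cite{Z}. For a fixed sound speed, T.~Luo and R.~Zhang \cite{LuZ} recently proved well-posedness at low regularity, with energies that contain the curvature of the boundary. Here we keep the energies of \cite{LL} and simplify their analysis.

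\subsection{Energy conservation and higher order energies}
The energy
\[
E_0=\int_{\DD_t}\rho\Big(\tfrac12|v|^2+\int_1^\rho p(\lambda)\lambda^{-2}d\lambda\Big)dx\ge0
\]
is conserved, since $dE_0/dt=-\int\di(pv)\,dx=0$.

Let $\theta$ be the second fundamental form of $\p\DD_t$, let $l_0$ be the injectivity radius of its normal exponential map, and let $d$ be the distance to $\p\DD_t$. Fix a constant $d_0\le l_0$ and a cut-off $0\le\eta\le1$ with $\eta(d)=1$ for $d\le d_0/4$, $\eta(d)=0$ for $d\ge d_0/2$, and $|\eta'|\le C/d_0$. For $(0,s)$ tensors put
\[
Q(\alpha,\beta)=q^{i_1j_1}\cdots q^{i_sj_s}\alpha_{i_1\dots i_s}\beta_{j_1\dots j_s},\qquad
q^{ij}=\delta^{ij}-\eta(d)^2\,\p_id\,\p_jd,
\]
and $Q(\alpha)=Q(\alpha,\alpha)$. On the boundary $Q(\alpha)=|\Pi\alpha|^2$, where $\Pi$ projects every index onto the tangent space. With $\nu=(-\nabla_Nh)^{-1}$, the energies of \cite{LL} are, for $r\ge1$,
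\begin{equation}
E_r=\sum_{s+k=r}E_{s,k}+K_r+W_{r+1}^2,\qquad E_r^*=\sum_{j\le r}E_j,
\end{equation}
where
\begin{gather*}
E_{s,k}=\frac12\int_{\DD_t}\rho\Big(\sum_iQ(\p^sD_t^kv_i)+e'(h)Q(\p^sD_t^kh)\Big)dx+\frac12\int_{\p\DD_t}|\Pi\p^sD_t^kh|^2\,\nu\,dS,\\
K_r=\int_{\DD_t}\rho\,|\p^{r-1}\curl v|^2dx,\qquad
W_{r+1}^2=\frac12\int_{\DD_t}\big(e'(h)|D_t^{r+1}h|^2+|\p D_t^rh|^2\big)dx .
\end{gather*}
(In \cite{LL}, $W_{r+1}$ is printed as half the sum of two norms, but it is the sum of their squares that is differentiated there. The two versions of $W_{r+1}^2$ agree within a factor $2$.)

The \emph{corrected energy} $\EE_r$ is obtained from $E_r$ by replacing $W_{r+1}^2$ with
\begin{equation}
\WW_{r+1}^2=\frac12\int_{\DD_t}\big(e'(h)|D_t^{r+1}h|^2+|\p D_t^rh+X_r|^2\big)dx .
\end{equation}
Here $X_r$ is a polynomial in lower order derivatives of $v$ and $h$, given by \eqref{X}. We set $\EE_0=E_0$ and $\EE_r^*=\sum_{j\le r}\EE_j$.

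\subsection{The main results}
Put $c_*=\sup_{\DD_t}\sqrt{p'(\rho)}$, the largest sound speed, and $\Lambda=\sup_{\DD_t}|e''(h)|/e'(h)$.

\begin{thm}\label{main}
Let $r\ge1$ and let $(v,h)$ solve \eqref{euler}. Assume \eqref{econd}, $d_0\ge1/(16K)$, and
\begin{align}
|\theta|+1/l_0\le K,\qquad -\nabla_Nh\ge\epsilon>0&\qquad\text{on }\p\DD_t,\label{ap1}\\
1/M\le\rho\le M,\qquad|\p v|+|\p h|+|\p^2h|+|\p D_th|+|D_th|+|D_t^2h|\le M&\qquad\text{in }\DD_t.\label{ap2}
\end{align}
Then there is a continuous function $C_r=C_r(K,1/\epsilon,M,c_0,\vol\DD_t,E_{r-1}^*)$, the same for all equations of state, such that
\begin{align}
\Big|\frac{dE_r}{dt}\Big|&\le C_r\,c_*\,E_r^*\qquad\text{if }r\ge2,\label{mainA}\\
\Big|\frac{d\EE_r}{dt}\Big|&\le C_r\,(1+\Lambda)\,E_r^*,\qquad\big|\EE_r^{1/2}-E_r^{1/2}\big|\le C_r\qquad\text{if }r\ge1.\label{mainB}
\end{align}
\end{thm}

For a given equation of state $c_*$ is bounded by a function of $M$. So \eqref{mainA} is the estimate of \cite[Theorem 1.1]{LL}, for the same energies and in the dimensions treated there, without the restriction $r\le4$. The bound \eqref{mainB} does not involve the sound speed, and it gives the incompressible limit.

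\begin{thm}\label{limit}
Let $e_\kk$, with $e_\kk'(0)=1/\kk$, satisfy \eqref{econd} for $r=4$ and $|e_\kk''|\le c_0e_\kk'$, with $c_0$ independent of $\kk$. Let $(v_\kk,h_\kk)$ be corresponding solutions starting from a fixed domain $\DD_0$. Assume that at $t=0$ they satisfy \eqref{ap1}--\eqref{ap2} and have bounded $E_4^*$, uniformly in $\kk$, where $d_0=1/(2K)$. Then there are $T,C>0$ independent of $\kk$ such that, as long as the solution exists,
\[
\EE_4^*(t)\le2\EE_4^*(0),\qquad E_4^*(t)\le C,\qquad 0\le t\le T.
\]
If the solutions exist on $[0,T]$ and $v_\kk(0)\to u_0$ in $L^2$ as $\kk\to\infty$, then $(v_\kk,h_\kk)$ tends to the solution $(u,p)$ of the incompressible free boundary problem with data $u_0$. In Lagrangian coordinates the derivatives $\p^sD_t^k$, $s+k\le2$, converge uniformly.
\end{thm}

In \cite[Theorems 1.1 and 6.2]{LL} the inequality \eqref{mainA} is asserted without the factor $c_*$, and also for $r=1$. Both assertions are false, and \eqref{mainB} takes their place.

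\begin{prop}\label{sharp}
Let $e(h)=h/\kk$ with $\kk\ge1$, so that $c_0=1$, $\Lambda=0$ and $c_*=\sqrt\kk$. There are two families of solutions, each starting from the unit ball with $\rho\ge1$ and satisfying \eqref{ap1}--\eqref{ap2} at $t=0$ with fixed constants, such that
\begin{itemize}
\item[(i)] in the first, $\kk\to\infty$, $E_2^*(0)$ is bounded and $E_2'(0)\ge c\sqrt\kk$ with $c>0$;
\item[(ii)] in the second, $\kk$ is fixed, $E_1^*(0)$ is bounded and $E_1'(0)\to\infty$.
\end{itemize}
\end{prop}

\begin{rmk}
The factor $c_*$ is lost in the proof of \cite[Theorem 4.1]{LL}. There the source of the wave equation is paired with $D_t^{r+1}h$, whereas $W_{r+1}$ controls only $\sqrt{e'}D_t^{r+1}h$. The case $r=1$ is not treated in that paper. Our uniform estimate also needs $\Lambda$ to be bounded, which does not follow from \eqref{econd}. The condition $|e''|\le c_0e'$ is used in \cite[Section 5.2]{LL} as well, is a hypothesis in \cite{Luo}, and holds for the usual families $e_\kk(h)=e(h/\kk)$. We do not revisit the construction of uniformly bounded data in \cite[Section 7]{LL}.
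\end{rmk}

\subsection{Outline of the proof}
The energy $E_r^*$ controls $v$ and $h$ in $H^r$, and $D_t^kh$ in $H^{r+1-k}$ for $1\le k\le r$. Given this, most terms of $dE_r/dt$ are bounded by the Cauchy--Schwarz inequality. Apart from the wave energy, the only cancellation needed is that of \cite{CL}, in $E_{r,0}$. Three devices keep the argument short.

First, a weight count and one product lemma handle the error terms of all orders (Section \ref{s2}). Second, by the sign condition the vector fields $\p_ih\,\p_j-\p_jh\,\p_i$ span the tangent space of the boundary. One Leibniz formula for these fields gives both the elliptic and the projection estimate, with errors that are again covered by the product lemma (Section \ref{s3}). This replaces the estimates for $\theta$, the boundary elliptic estimates and the tensor interpolation of \cite{CL,LL}. Third, differentiating $1/\rho$ along the flow produces the wave equations in the form
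\[
e'(h)D_t^{r+2}h=\di(\p D_t^rh+X_r)+\cdots,
\]
whose natural energy is $\WW_{r+1}^2$ (Section \ref{s4}). The proof of Theorem \ref{main} ends in Section \ref{s5}, and it quotes no result of \cite{CL} or \cite{LL}.

Several ideas are borrowed. Lemma \ref{hodge} and the boundary cancellation are from \cite{CL}, and the use of the wave equation to trade two time derivatives for a Laplacian is from \cite{LL}. That the pressure is a nondegenerate defining function is stressed in \cite{IPTT}, and commuting tangential derivatives with the Dirichlet problem is classical \cite{N}. The matrices $\Gamma_m$ below are the Newton tensors, cf.\ \cite{R}. Absorbing a bad term into the energy is a standard device, see for instance \cite{HIT}.

\section{Lagrangian coordinates, commutators and products}\label{s2}
In Sections \ref{s2}--\ref{s5} we fix $r\ge1$ and assume the hypotheses of Theorem \ref{main}. We write $h_k=D_t^kh$; all these functions vanish on the boundary. The norms of $L^2(\DD_t)$ and $L^2(\p\DD_t)$ are $\|\cdot\|$ and $\|\cdot\|_\p$. Let $S_0=1$ and
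\begin{equation}
S_r=1+\|\p v\|_{H^{r-1}}+\|\p h\|_{H^{r-1}}+\sum_{k=1}^r\|h_k\|_{H^{r+1-k}}+\|\sqrt{e'}\,h_{r+1}\| .
\end{equation}
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$, where $C$ is an increasing continuous function of $K$, $1/\epsilon$, $M$, $c_0$, $\vol\DD_t$ \emph{and} $S_{r-1}$. Thus a bound by $S_r$, applied at order $r-1$, is a bound by $O(1)$. The Sobolev inequalities that we use, and the bound $|\p q|+|D_tq|\lesssim1$, are in the appendix.

\subsection{Commutators}
Let $\alpha*\beta$ denote a bilinear expression with constant coefficients. By Leibniz' rule,
\begin{equation}\label{comm}
D_t\p^sf=\p^sD_tf-\sum_{b=1}^s\p^bv*\p^{s+1-b}f .
\end{equation}
The term $b=s$ is $(\p^sv^j)\p_jf$, and the term $b=1$ has components $\sum_m(\p_{i_m}v^j)\p^s_{i_1\dots j\dots i_s}f$, with $j$ in the $m$-th place. On the boundary the latter term drops out.

\begin{lem}\label{transport}
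For $s\ge2$,
\[
\frac{d}{dt}\frac12\int_{\p\DD_t}|\Pi\p^sf|^2\nu\,dS=\int_{\p\DD_t}\Big\langle\Pi\p^sf,\;\Pi\Big(\p^sD_tf-\sum_{b=2}^s\p^bv*\p^{s+1-b}f\Big)\Big\rangle\nu\,dS+O(\|\Pi\p^sf\|_\p^2).
\]
\end{lem}
\begin{proof}
Parametrize the boundary by particle paths $x(t,y)$, and let $x_a=\p x/\p y^a$, so that $D_tx_a=x_a^j\p_jv$. The components of $\Pi\p^sf$ are $\p^sf(x_{a_1},\dots,x_{a_s})$. When they are differentiated, the terms containing $D_tx_a$ cancel the term $b=1$ of \eqref{comm}. The metric $x_a\cdot x_b$, the measure $dS$ and the weight $\nu=1/|\p h|$ all change at a relative rate $O(1)$.
\end{proof}

\subsection{Products}
\begin{mydef}
A \emph{factor} is a component of one of the following tensors, where $a,k\ge1$:
\[
\begin{array}{c|ccc}
\text{factor}&\p^av,\ \p^ah&\p^ah_k&h_k\\\hline
\text{weight}&a-1&a+k-2&k-1
\end{array}
\]
A \emph{monomial} is a product of factors, and its weight is the sum of their weights. By $\PP_w$ we denote the class of sums of monomials of weight at most $w$, with coefficients polynomial in $e',e'',\dots$, and also a generic element of this class.
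\end{mydef}

The weights are chosen so that
\begin{equation}\label{factor}
\|L\|_{H^{r-1-w}}\le S_r\qquad\text{for a factor $L$ of weight }w\le r-1 .
\end{equation}
The factors $\p v,\p h,h_1,\p h_1$ of weight $0$ and $\p^2h,h_2$ of weight $1$ are controlled by \eqref{ap2}; we call them \emph{bounded}. From \eqref{comm} and $D_tv=-\p h$ we read off two rules, used below without comment:
\begin{itemize}
\item both $\p$ and $D_t$ map $\PP_w$ into $\PP_{w+1}$;
\item $D_t$ does not raise the weight of $\p^ah$, $\p$ does not raise that of $h_k$, and neither raises that of a coefficient.
\end{itemize}
For example $\di v=-e'h_1$ gives
\begin{equation}\label{div}
\p^j\di v\in\PP_{j-1},\qquad j\ge1 .
\end{equation}

For $r\ge2$, call a monomial of weight at most $r-1$ \emph{subcritical} if it has no factor of weight $r-1$ and, in case $r=3$, at most one factor that is not bounded. The condition for $r=3$ follows from the first one whenever the monomial has weight at most $r-2$, or all its factors but one are of the form $\p^ah$. These are the only cases that will occur.

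\begin{lem}\label{product}
Let $P$ be a monomial of weight at most $r-1$. Then $\|P\|\lesssim S_r$, and hence $\|P\|\lesssim1$ if the weight is at most $r-2$. If $P$ is subcritical, then $\|P\|\lesssim S_r^{1/2}$ and $\|P\|_\p\lesssim S_r$.
\end{lem}
\begin{proof}
Discard the bounded factors. Let $L_1,\dots,L_m$ be those that remain, with weights $w_1\ge\dots\ge w_m\ge1$. We use \eqref{factor} at the orders $r$ and $r-1$, together with \eqref{sob}. The case $m=0$ is trivial.

If $m=1$ then $\|L_1\|\le S_r$. If moreover $w_1\le r-2$, then $\|L_1\|\lesssim1$ and $\|L_1\|_\p\lesssim S_r$.

If $m=2$ and $r\ge4$, then $w_1\le r-2$ and $w_2\le r-3$. So $\|L_1\|+\|L_2\|_{H^1}\lesssim1$ and $\|L_1\|_{H^1}\le S_r$, whence $\|L_1\|_{L^3}\lesssim S_r^{1/2}$. Apply H\"older's inequality with exponents $(3,6)$ in the interior and $(4,4)$ on the boundary.

If $m=2$ and $r=3$, then $P$ is not subcritical. Each $L_i$ is a component of $\p^2v$, $\p^2h_1$ or $\p h_2$. So $L_i=\p f_i$ with $|f_i|\le M$ and $\|f_i\|_{H^2}\le S_3$, and $\|L_i\|_{L^4}^2\lesssim S_3$.

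If $m=3$, all $w_i\le r-3$, so $\|L_i\|_{H^1}\lesssim1$ and $\|L_i\|_{L^\infty}\lesssim S_r$. Use the exponents $(6,6,6)$ in the interior and $(\infty,4,4)$ on the boundary.

If $m\ge4$, all $w_i\le r-4$, and $\|L_i\|_{L^\infty}\lesssim1$.
\end{proof}

\section{Estimates on a bounded domain with a moving boundary}\label{s3}
\subsection{Tangential vector fields}
Let $\delta=\epsilon/(2M)$, so that $|\p h|\ge\epsilon/2$ where $d\le\delta$. By mollifying the indicator function of $\{d>\delta/2\}$ we get $\chi\in C_0^\infty(\DD_t)$ with $\chi=1$ where $d\ge\delta$ and $|\p^j\chi|\le C_j\delta^{-j}$. Let $\TT$ be the family of vector fields
\[
T_{ij}=\p_ih\,\p_j-\p_jh\,\p_i\quad(i<j),\qquad\chi\p_i .
\]
They are all tangent to $\p\DD_t$. For a unit vector $\xi$, let $\Pi_\xi$ project every index onto $\xi^\perp$. Since $\sum T_{ij}\otimes T_{ij}=|\p h|^2I-\p h\otimes\p h$, at each point there is a $\xi$, equal to $N$ on the boundary, such that
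\begin{equation}\label{span}
|\Pi_\xi\alpha|\lesssim\sum_{T_1,\dots,T_s\in\TT}|\alpha(T_1,\dots,T_s)|\qquad\text{for all $(0,s)$ tensors }\alpha .
\end{equation}
Let $R_j=\sum|\p^{a_1}h|\cdots|\p^{a_m}h|$, summed over all products of weight at most $j$ with $a_i\ge2$, including the empty product. If each $T_i$ is in $\TT$ or is a coordinate field, Leibniz' rule gives
\begin{equation}\label{leibniz}
\big|T_1\cdots T_s\phi-\p^s\phi(T_1,\dots,T_s)\big|\lesssim\sum_{b=1}^{s-1}R_{s-b}\,|\p^b\phi| ,
\end{equation}
because in the coefficient of $\p^b\phi$ exactly $s-b$ derivatives have fallen on the $T_i$.

\subsection{Elliptic estimates}
\begin{lem}\label{hodge}
For a vector field $u$, a unit vector $\xi$ and $m\ge1$ we have, pointwise,
\[
|\p^mu|\le C_m\Big(\sum_i|\Pi_\xi\p^mu_i|+|\p^{m-1}\di u|+|\p^{m-1}\curl u|\Big).
\]
\end{lem}
\begin{proof}
Take $\xi=e_n$. We have $\p_nu_n=\di u-\sum_{i<n}\p_iu_i$, and $\p_nu_i=\p_iu_n+\curl_{ni}u$ for $i<n$. These identities remove the derivatives $\p_n$ one at a time.
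\end{proof}

\begin{prop}\label{elliptic}
If $\phi=0$ on $\p\DD_t$ and $s\ge2$, then
\[
\|\p^s\phi\|\lesssim F:=\|\p^{s-2}\Delta\phi\|+\sum_{b=1}^{s-1}\|R_{s-b}\,\p^b\phi\| .
\]
\end{prop}
\begin{proof}
Choose $T_1,\dots,T_{s-1}\in\TT$. The function $u=T_1\cdots T_{s-1}\phi$ vanishes on the boundary. Write $\p^{s-1}\phi(T_1,\dots,T_{s-1})=B^I\p_I\phi$, where $I=(i,I')$ has length $s-1$ and $|B|+|\p B|\lesssim1$. Put $V_j=B^I\p_j\p_I\phi$. By \eqref{leibniz},
\[
\|u\|+\|\p u-V\|\lesssim F,\qquad\text{and so}\qquad\|\p u\|\lesssim F+\|\p^s\phi\| .
\]
Since $B^Iu$ vanishes on the boundary, two integrations by parts give
\[
\int V\cdot\p u=\int\p_i(B^Iu)\,\p_{I'}\Delta\phi-\int u\,(\p_jB^I)\,\p_j\p_I\phi\lesssim F\,(F+\|\p^s\phi\|).
\]
Hence $\|V\|^2\lesssim F(F+\|\p^s\phi\|)$. Sum over the choices of the $T_i$, and apply \eqref{span} and Lemma \ref{hodge} to the vector field $\p\phi$. This gives $\|\p^s\phi\|^2\lesssim F(F+\|\p^s\phi\|)$, which implies the claim.
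\end{proof}

\subsection{Estimate for the projection to the boundary}
\begin{prop}\label{projection}
If $\phi=0$ on $\p\DD_t$ and $s\ge2$, then on $\p\DD_t$
\[
|\Pi\p^s\phi|\lesssim|\p\phi|\,|\Pi\p^sh|+\sum_{b=2}^{s-1}R_{s-b}\big(|\p^b\phi|+|\p\phi|\,|\p^bh|\big).
\]
\end{prop}
\begin{proof}
At a boundary point $x_0$ we have $\p\phi=\beta\,\p h$ for a number $\beta$ with $|\beta|\le|\p\phi(x_0)|/\epsilon$. Apply \eqref{leibniz} to $\psi=\phi-\beta h$ at $x_0$, with $T_i\in\TT$. Since $\psi=0$ on the boundary, $T_1\cdots T_s\psi(x_0)=0$. Since $\p\psi(x_0)=0$, the term $b=1$ vanishes. Now use \eqref{span}.
\end{proof}

\section{Energy estimates for the wave equation}\label{s4}
\subsection{The equations in divergence form}
Let $A$ be the matrix $A^i_j=\p_jv^i$, and expand the determinant and the adjugate:
\[
\det(I+\tau A)=\sum_m\sigma_m\tau^m,\qquad\adj(I+\tau A)=\sum_m\Gamma_m\tau^m .
\]
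Thus $\sigma_1=\di v$, $\Gamma_0=I$, $\Gamma_1=\sigma_1I-A$, $\Gamma_2=\sigma_2I-\sigma_1A+A^2$, and $\sigma_{m+1}=\Gamma_m=0$ for $m\ge n$. Define vector fields $X_k$ by
\begin{equation}\label{X}
X_0=0,\qquad X_{k+1}=(D_t+\Gamma_1)X_k+(\Gamma_1-A^T)\p h_k+(k+2)!\,\Gamma_{k+1}\p h ,
\end{equation}
and functions $G_k$ by $-\rho D_t^{k+2}\rho^{-1}=e'h_{k+2}+G_k$.

\begin{lem}
For $k\ge0$,
\begin{equation}\label{wave}
e'h_{k+2}+G_k=\di(\p h_k+X_k)-(k+2)!\,\sigma_{k+2}.
\end{equation}
\end{lem}
\begin{proof}
Let $\LL=D_t+\di v$, so that $\LL(\rho f)=\rho D_tf$. For a map $f$ into $\RR^n$ we have $D_t\p f=\p D_tf-(\p f)A$, and therefore $\LL\det\p f=\tr(\adj(\p f)\,\p D_tf)$. Take $f=x+\tau v$, for which $D_tf=v-\tau\p h$. Piola's identity $\p_j\adj(\p f)^j_i=0$ gives
\[
\LL\det(I+\tau A)=\p_\tau\det(I+\tau A)-\tau\di\big(\adj(I+\tau A)\,\p h\big).
\]
Comparing powers of $\tau$ yields the first of the identities
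\[
\LL\sigma_m=(m+1)\sigma_{m+1}-\di(\Gamma_{m-1}\p h),\qquad\LL\di U=\di(D_tU+\Gamma_1U).
\]
The second holds for any vector field $U$, by \eqref{comm} and $\di(\Gamma_1U)=\sigma_1\di U-\p_iv^j\p_jU^i$. Now apply $\LL$ repeatedly to the continuity equation $\rho D_t\rho^{-1}=\sigma_1$, using $D_t\p h_k=\p h_{k+1}-A^T\p h_k$.
\end{proof}

For $k=0$ this is the usual wave equation $\Delta h=D_t^2e(h)-\tr A^2=e'h_2+\PP_0$. In particular
\begin{equation}\label{lap}
|\Delta h|\lesssim1,\qquad\p^j\Delta h\in\PP_j\quad(j\ge1).
\end{equation}

\subsection{Estimates for $X_r$ and $G_r$}
From \eqref{X} and $D_tA=-\p^2h-A^2$ we find
\begin{equation}\label{Xform}
X_1=(3\Gamma_1-A^T)\p h,\qquad X_2=(4\p^2h-3\Delta h\,I)\,\p h+\PP_0,\qquad X_k\in\PP_{k-2}\quad(k\ge3).
\end{equation}
The last statement follows by induction. It starts because $D_t$ does not raise the weight of $\p^2h\,\p h$, so that $D_tX_2\in\PP_1$.

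By the chain rule, $G_k$ is a linear combination of the terms
\begin{equation}\label{G}
g_l(h)\,h_{i_1}\cdots h_{i_l},\qquad l\ge2,\quad i_j\ge1,\quad i_1+\dots+i_l=k+2,
\end{equation}
of weight $k+2-l$. Here $g_l=\rho\,(d/dh)^l\rho^{-1}$ is a polynomial in $e',\dots,e^{(l)}$ without constant term. Thus $|g_l|\lesssim\sqrt{e'}$ for $l\le r+2$, and $g_2=(e')^2-e''$.

\begin{lem}\label{XG}
We have $\|X_r\|\lesssim1$ and $\|D_tX_r\|\lesssim S_r$. If $r\ge2$, also $\|\di X_r\|\lesssim S_r$. Moreover
\[
G_r=-(r+2)\,g_2h_1h_{r+1}+\sqrt{e'}\,H,\qquad\|H\|\lesssim S_r,
\]
and in particular $\|G_r\|\lesssim S_r$.
\end{lem}
\begin{proof}
For $r\ge3$ the bounds for $X_r$ follow from \eqref{Xform} and Lemma \ref{product}. The fields $X_1$, $D_tX_1$ and $X_2$ contain only bounded factors, and $D_tX_2\in\PP_1$. Finally $\di X_2=\p h\cdot\p\Delta h+O(1)+\PP_1$, and \eqref{lap} applies.

In $G_r$, the terms with $l\ge3$ have weight at most $r-1$. Apart from $h_1h_{r+1}$, the products with $l=2$ are $h_2h_r$, where $h_2$ is bounded, and $h_ih_j$ with $i,j\le r-1$, where $\|h_ih_j\|\lesssim\|h_i\|_{H^1}\|h_j\|_{H^1}\lesssim1$.
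\end{proof}

\subsection{The energies $\WW_{r+1}$ and $W_{r+1}$}
\begin{prop}\label{waveenergy}
We have
\[
\frac{d}{dt}\WW_{r+1}^2=O\big((1+\Lambda)S_r^2\big),\qquad
\frac{d}{dt}\big(W_{r+1}^2-\WW_{r+1}^2\big)=\int_{\DD_t}h_{r+1}\di X_r\,dx+O(S_r^2).
\]
\end{prop}
\begin{proof}
Let $U=\p h_r+X_r$. By Lemma \ref{XG}, $\|U\|+\|D_tU-\p h_{r+1}\|\lesssim S_r$. Since $h_{r+1}$ vanishes on the boundary and $\di v$ is bounded,
\[
\frac{d}{dt}\WW_{r+1}^2=\int h_{r+1}\big(e'h_{r+2}-\di U\big)+\frac12\int e''h_1h_{r+1}^2+O(S_r^2).
\]
Insert \eqref{wave}. The term $\sigma_{r+2}$ vanishes unless $r=1$, and then $h_2\sigma_3$ is bounded. By Lemma \ref{XG} we are left with
\[
-\Big(r+\frac32\Big)\int e''h_1h_{r+1}^2+O(S_r^2)=O\big((1+\Lambda)S_r^2\big).
\]
Next, $W_{r+1}^2-\WW_{r+1}^2=-\int(X_r\cdot\p h_r+\frac12|X_r|^2)$ has derivative $-\int X_r\cdot\p h_{r+1}+O(S_r^2)$, again by Lemma \ref{XG}. Integrate by parts.
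\end{proof}

\section{Energy estimates for the Euler equations}\label{s5}
\subsection{Computing $dE_r/dt$}
\begin{prop}\label{eulerenergy}
We have $\dfrac{d}{dt}\big(E_r-W_{r+1}^2\big)=O(S_r^2+E_r)$.
\end{prop}
\begin{proof}
Recall that $\frac{d}{dt}\int\rho f\,dx=\int\rho D_tf\,dx$, and that $D_tq$, $D_te'$ and $\p(\rho q)$ are $O(1)$. The boundary term of $E_{s,k}$ vanishes if $s\le1$. For $r=1$ the interior integrands have bounded material derivatives, and we are done. Let $r\ge2$ and $s+k=r$.

\emph{Interior terms.} The following quantities lie in $\PP_{r-1}$, and so do their material derivatives:
\[
\p^{r-1}\curl v,\qquad\p^sh_k\quad(s\ge1),\qquad\p^sD_t^kv\quad(k\ge1).
\]
For the first, use $D_t\curl v\in\PP_0$. The second is $\p^rh$ or has weight $r-2$. The third is $-\p^rh$ if $k=1$, and is in $\PP_{r-2}$ if $k\ge2$, because $D_t^2v=-D_t\p h\in\PP_0$. Also $\|h_r\|+\|\sqrt{e'}D_th_r\|\le S_r$. By Lemma \ref{product}, every interior integral therefore has derivative $O(S_r^2)$, except the one containing $\p^rv$. For that one, $D_t\p^rv_i=-\p_i\p^rh+\PP_{r-1}$. We integrate by parts, and use $\p^r\di v\in\PP_{r-1}$ from \eqref{div}:
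\begin{equation}\label{interior}
\frac{d}{dt}\frac12\int_{\DD_t}\rho\sum_iQ(\p^rv_i)\,dx=-\int_{\p\DD_t}\big\langle\Pi\p^rh,\,N_j\Pi\p^rv^j\big\rangle\,dS+O(S_r^2).
\end{equation}

\emph{Boundary terms.} Let $s\ge2$, and apply Lemma \ref{transport} to $f=h_k$. Since $\nu\ge1/M$, we have $\|\Pi\p^sh_k\|_\p^2\lesssim E_r$.

We bound $\Pi\p^sh_{k+1}$ by Proposition \ref{projection}. The monomials on its right side have weight at most $s+k-1=r-1$, and all their factors but one are of the form $\p^ah$. A factor of weight $r-1$ occurs only in $|\p h_1||\Pi\p^rh|$, when $k=0$, and this term is $O(|\Pi\p^rh|)$. All other terms are subcritical. Hence
\[
\|\Pi\p^sh_{k+1}\|_\p\lesssim S_r+E_r^{1/2}.
\]
The products $\p^bv*\p^{s+1-b}h_k$, $2\le b\le s$, have weight $r-2$ if $k\ge1$, and are subcritical also if $k=0$ and $b<r$. So their boundary norms are $O(S_r)$. There remains $k=0$, $b=r$. As $-\nu\,\p_jh=N_j$, this term contributes
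\[
-\int_{\p\DD_t}\big\langle\Pi\p^rh,\,\p_jh\,\Pi\p^rv^j\big\rangle\,\nu\,dS=\int_{\p\DD_t}\big\langle\Pi\p^rh,\,N_j\Pi\p^rv^j\big\rangle\,dS,
\]
which cancels the integral in \eqref{interior}.
\end{proof}

\subsection{Bounds for $S_r$}
\begin{prop}\label{coercive}
We have $S_r^2\lesssim E_r^*$.
\end{prop}
\begin{proof}
The set $\{d\le\delta\}$, where $|\p h|\ge\epsilon/2$, contains a ball of radius $\frac12\min(\delta,1/K)$. So
\begin{equation}\label{lower}
1\lesssim\frac12\int\rho|\p h|^2\le E_{0,1},
\end{equation}
and it suffices to prove $S_r\lesssim E_r^{1/2}+1$. For $r=1$ this follows from \eqref{ap2}. Let $r\ge2$. Only the highest derivatives in $S_r$ need to be estimated.

At each point $Q(\alpha)\ge|\Pi_\xi\alpha|^2$ for some $\xi$. Apply Lemma \ref{hodge} to $v$ with $m=r$, and to $\p h=-D_tv$ with $m=r-1$. The divergences are $O(1)$ in $L^2$ by \eqref{div}, \eqref{lap} and Lemma \ref{product}. The other terms are controlled by $E_{r,0}$, $K_r$ and $E_{r-1,1}$. Adding $W_{r+1}$ and using Poincar\'e's inequality, we get
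\begin{equation}\label{start}
\|\p^rv\|+\|\p^rh\|+\|h_r\|_{H^1}+\|\sqrt{e'}h_{r+1}\|\lesssim E_r^{1/2}+1 .
\end{equation}

Now let $1\le k\le r-1$ and $s=r+1-k$. We apply Proposition \ref{elliptic} to $h_k$, with $\Delta h_k$ given by \eqref{wave}. The terms that arise are as follows.
\begin{itemize}
\item $\p^{s-2}G_k$ and $\p^{s-2}\sigma_{k+2}$ are $O(1)$ in $L^2$. For $G_{r-1}$ this is Lemma \ref{XG} at order $r-1$. All the others lie in $\PP_{r-2}$, since $\p G_k\in\PP_k$ by \eqref{G}.
\item $\p^{s-1}X_k$ is, by \eqref{Xform}, an element of $\PP_{r-2}$ plus monomials $\p^av\,\p^bh$ and $\p^ah\,\p^bh$ of weight at most $r-1$.
\item $R_{s-b}\p^bh_k$, $1\le b\le s-1$, has weight at most $r-1$, and the factor $\p^bh_k$ has weight at most $r-2$.
\item $\p^{s-2}(e'h_{k+2})$ is $e'h_{r+1}$ if $k=r-1$. Otherwise it lies in $\PP_{r-1}$, and each of its monomials is a product of factors $\p^ah$ and one factor $\p^bh_{k+2}$, $b\le s-2$.
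\end{itemize}
Apart from $e'h_{r+1}$, each monomial in the last three items is either subcritical or a bounded multiple of $\p^rv$, $\p^rh$ or $\p^bh_{k+2}$, $b\le s-2$. By Lemma \ref{product} and \eqref{start},
\[
\|h_k\|_{H^{r+1-k}}\lesssim E_r^{1/2}+S_r^{1/2}+\|h_{k+2}\|_{H^{r-1-k}},
\]
where the last term is absent for $k=r-1$. Descending in $k$ from \eqref{start}, we obtain $S_r\lesssim E_r^{1/2}+S_r^{1/2}$. Hence $S_r\lesssim E_r^{1/2}+1$.
\end{proof}

\subsection{The energy estimates}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{coercive} and induction on $r$, $S_{r-1}$ is bounded in terms of $E_{r-1}^*$ and the a priori constants. So all implicit constants are of the form $C_r$. Propositions \ref{waveenergy}, \ref{eulerenergy} and \ref{coercive} give the first bound in \eqref{mainB}, and the second follows from $\|X_r\|\lesssim1$. They also give
\begin{equation}\label{leading}
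\frac{dE_r}{dt}=\int_{\DD_t}h_{r+1}\di X_r\,dx+O\big((1+\Lambda)E_r^*\big).
\end{equation}
Now $\|h_{r+1}\|\le c_*S_r$, and $1+\Lambda\lesssim c_*$ by \eqref{econd}. For $r\ge2$ we have $\|\di X_r\|\lesssim S_r$, and \eqref{mainA} follows.
\end{proof}

\section{Incompressible limit}
\begin{proof}[Proof of Theorem \ref{limit}]
Constants $C$ are independent of $\kk$. By \eqref{mainB} and induction, each of $E_4^*$ and $\EE_4^*$ is bounded in terms of the other. Consider a time interval on which $\EE_4^*\le2\EE_4^*(0)$, $l_0\ge1/(2K)$, $\vol\DD_t\le2\vol\DD_0$, and the sign condition and \eqref{ap2} hold with $\epsilon/2$ and $2M$. The principal curvatures are at most $1/l_0$, so Theorem \ref{main} and Proposition \ref{coercive} apply. They give $S_4\le C$ and $|d\EE_4^*/dt|\le C$. By \eqref{lower}, $\EE_4^*(0)\ge1/C$.

The material derivatives of the bounded factors are combinations, with bounded coefficients, of $1$, $\p^2v$, $\p^2h_1$, $\p h_2$ and $h_3$. These are bounded in $H^2\subset L^\infty$. So along particle paths the quantities in \eqref{ap2} and $\nabla_Nh=-|\p h|$ change by at most $Ct$, and so does the volume.

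For $l_0$ we use \eqref{reach}. Extend $v$ to $\RR^n$ with bounded $H^4$ norm, hence with bounded $C^2$ norm. Follow two boundary particles $x$ and $x+z$, and evaluate $N$ and $A$ at $x$. Then $|D_tz|\le C|z|$, and $D_tN=-\Pi A^TN$ gives
\[
D_t(N\cdot z)=N\cdot\big(v(x+z)-v(x)-Az\big)+(N\cdot AN)\,N\cdot z=O(|z|^2).
\]
Thus $1/l_0$ also changes by at most $Ct$. All the assumed bounds improve strictly for $t\le T$, if $T$ is small in terms of $C$. By continuity they hold up to time $T$.

Let $x_\kk(t,y)$, $y\in\DD_0$, be the flow maps. They are uniformly bi-Lipschitz. For $s+k\le2$, the functions $\p^sD_t^k(v_\kk,h_\kk)$ are bounded in $H^2\subset C^{1/2}$, and their material derivatives are bounded in $L^2$. After composition with $x_\kk$ they are therefore equicontinuous on $[0,T]\times\overline{\DD_0}$. Along a subsequence they converge uniformly, and $x_\kk$ converges in $C^2$. Since $e_\kk'(h)\le\kk^{-1}\exp(c_0|h|)$, we have $\di v_\kk\to0$. So the limit $(u,p)$ solves the incompressible problem with data $u_0$ and satisfies the sign condition. Such solutions are unique when $u$ and $D_tp$ are bounded in $W^{1,\infty}$ and the boundary is bounded in $C^{1,1/2}$ \cite[Theorem 1.3]{IPTT}. Hence the whole family converges.
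\end{proof}

\section{Initial data for which the correction is needed}
In this section $e(h)=h/\kk$ and $\DD_0$ is the unit ball. The equations express each $h_j$ at $t=0$ in terms of the data:
\begin{equation}\label{formal}
h_1=-\kk\di v,\quad h_2=\kk(\Delta h+\tr A^2),\quad h_3=\kk\big(\Delta h_1-\Delta v\cdot\p h-4\tr(A\,\p^2h)-2\tr A^3\big),
\end{equation}
and so on. By Lindblad's theorem \cite{L}, smooth data that satisfy the sign condition and have $h_j=0$ on $\p\DD_0$ for all $j\ge0$ launch a smooth solution.

It is enough to arrange the conditions $j\le2$, because the others can then be achieved by an arbitrarily small change of the data in $C^2\cap H^3$. Indeed, up to terms with fewer than $j$ derivatives, $h_j$ is a nonzero multiple of $\Delta^{j/2}h$ for even $j$, and of $\Delta^{(j-1)/2}\di v$ for odd $j$. Let $\zeta$ be a cut-off equal to $1$ near $0$. For $j=3,4,\dots$ in turn, add $d^j\zeta(d/\delta_j)\,a_j(x/|x|)$ to $h$ if $j$ is even, or to the radial component of $v$ if $j$ is odd. A suitable smooth $a_j$, independent of the $\delta_i$, makes $h_j$ vanish on the boundary and leaves the earlier conditions intact. If $\delta_j\to0$ fast enough, the sum is smooth and as small as we like in $C^2\cap H^3$. For fixed $\kk$, the quantities in \eqref{ap1}--\eqref{ap2}, $E_2^*$ and $\int h_3\di X_2$ are continuous in this norm.

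\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $A_0=\operatorname{diag}(1,-1)$ or $\operatorname{diag}(1,-1,0)$, and take
\[
v=A_0x+\kk^{-3/2}\Big(\frac{|x|^2}{n+2}-\frac1n\Big)x,\qquad\Delta h=-\tr A^2,\quad h|_{\p\DD_0}=0 .
\]
Then $h=(1-|x|^2)/n+O(\kk^{-3/2})$ in every $C^m$, and \eqref{formal} gives
\[
h_1=\kk^{-1/2}(1-|x|^2),\qquad h_2=0,\qquad h_3=-2n\sqrt\kk+O(\kk^{-1/2}).
\]
So for large $\kk$ we have $h\ge0$, the bounds \eqref{ap1}--\eqref{ap2} hold uniformly, and $E_2^*$ is bounded. The field $X_2$ is a fixed polynomial in $A$, $\p h$, $\p^2h$ and $\p h_1$. It tends in $C^1$ to its value at $A=A_0$, $\p h=-2x/n$, $h_1=0$. There $\Gamma_1=-A_0$, $\Gamma_2=A_0^2-I$, and $D_tA=\frac2nI-A_0^2$ is trace free, so \eqref{X} gives
\[
X_2=\Big(18A_0^2-\big(6+\tfrac8n\big)I\Big)\p h,\qquad\di X_2=12-\frac{56}{n}.
\]
After the data have been made compatible, \eqref{leading} yields $E_2'(0)=(112-24n+o(1))\vol\DD_0\,\sqrt\kk$.

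(ii) Fix one of these compatible data, and choose $0\not\equiv\psi\in C_0^\infty(\DD_0)$ supported where $\p_2h<0$. For large $\lambda$, add $\lambda^{-2}\psi\cos\lambda x_1$ to $h$, and add the divergence free field $\lambda^{-2}(e_2\p_1-e_1\p_2)(\psi\sin\lambda x_1)$ to $v$, where $e_1,e_2$ are the coordinate vectors. The data remain compatible, $h_1$ is unchanged, and \eqref{ap1}--\eqref{ap2} and a bound for $E_1^*$ hold uniformly in $\lambda$. The changes in $h_2$ and in $\Delta v$ are
\[
-\kk\psi\,(\cos\lambda x_1+2\p_2v^1\sin\lambda x_1)+O(\lambda^{-1})\qquad\text{and}\qquad-\lambda\psi\cos(\lambda x_1)\,e_2+O(1).
\]
By \eqref{Xform}, $\di X_1=-\Delta v\cdot\p h+O(1)$. So \eqref{leading} gives $E_1'(0)=-\frac12\kk\lambda\int\psi^2\p_2h\,dx+O(1)\to\infty$.
\end{proof}

\appendix
\section{Appendix}
\subsection{Extension of the normal to the interior}
The radius $l_0$ is the reach of $\p\DD_t$. By Federer \cite[Theorem 4.18]{F},
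\begin{equation}\label{reach}
\frac1{l_0}=\sup\Big\{\frac{2\,|N(x)\cdot z|}{|z|^2}\;:\;x,\,x+z\in\p\DD_t,\ z\neq0\Big\}.
\end{equation}
In particular the principal curvatures are at most $1/l_0$. Where $d\le l_0/2$, the function $d$ is therefore smooth with $|\p^2d|\le CK$, and the nearest boundary point $\bar x=x-d\,\p d$ satisfies $|\p\bar x|\le C$. The boundary moves with velocity $v$, so $\p_td=-v(\bar x)\cdot\p d$, that is,
\[
D_td=\big(v(x)-v(\bar x)\big)\cdot\p d .
\]
Since $|v(x)-v(\bar x)|\le Md$, both $D_td$ and $\p D_td$ are $O(1)$, and by \eqref{comm} so is $D_t\p d$. Hence $|\p q|+|D_tq|\lesssim1$.

\subsection{Sobolev lemmas}
By \eqref{reach}, $\DD_t$ is a Lipschitz domain with constants depending only on $K$. Stein's operator \cite[Chapter VI, Theorem 5]{S} therefore extends $W^{j,p}(\DD_t)$ to $W^{j,p}(\RR^n)$, for $j\ge0$ and $1\le p\le\infty$, with norm depending only on $j$ and $K$. As $n\le3$, the Sobolev and Gagliardo--Nirenberg inequalities on $\RR^n$ give
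\begin{equation}\label{sob}
\|f\|_{L^6}+\|f\|_{L^4(\p\DD_t)}\lesssim\|f\|_{H^1},\qquad\|f\|_{C^{1/2}}\lesssim\|f\|_{H^2},\qquad\|\p f\|_{L^4}^2\lesssim\|f\|_{L^\infty}\|f\|_{H^2}.
\end{equation}
The boundary norm is estimated by the divergence theorem:
\[
\int_{\p\DD_t}f^4\,dS=-\int_{\DD_t}\di\big(f^4\eta(d)\,\p d\big)\,dx\lesssim\|f\|_{L^4}^4+\|f\|_{L^6}^3\|\p f\| .
\]
Taking $f=1$ bounds the area of the boundary. Finally, Poincar\'e's inequality states that $\|f\|\le C(\vol\DD_t)^{1/n}\|\p f\|$ if $f=0$ on $\p\DD_t$.

\begin{thebibliography}{99}
\bibitem{CL} D. Christodoulou and H. Lindblad, On the motion of the free surface of a liquid, \emph{Comm. Pure Appl. Math.} 53 (2000), 1536--1602.
\bibitem{CHS} D. Coutand, J. Hole and S. Shkoller, Well-posedness of the free-boundary compressible 3-D Euler equations with surface tension and the zero surface tension limit, \emph{SIAM J. Math. Anal.} 45 (2013), 3690--3767.
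\bibitem{Eb} D. Ebin, Motion of slightly compressible fluids in a bounded domain I, \emph{Comm. Pure Appl. Math.} 35 (1982), 451--485.
\bibitem{F} H. Federer, Curvature measures, \emph{Trans. Amer. Math. Soc.} 93 (1959), 418--491.
\bibitem{GLL} D. Ginsberg, H. Lindblad and C. Luo, Local well-posedness for the motion of a compressible, self-gravitating liquid with free surface boundary, arXiv:1902.08600.
\bibitem{HIT} J. Hunter, M. Ifrim and D. Tataru, Two dimensional water waves in holomorphic coordinates, \emph{Comm. Math. Phys.} 346 (2016), 483--552.
\bibitem{IPTT} M. Ifrim, B. Pineau, D. Tataru and M. Taylor, Sharp Hadamard local well-posedness, enhanced uniqueness and pointwise continuation criterion for the incompressible free boundary Euler equations, arXiv:2309.05625.
\bibitem{L} H. Lindblad, Well posedness for the motion of a compressible liquid with free surface boundary, \emph{Comm. Math. Phys.} 260 (2005), 319--392.
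\bibitem{LL} H. Lindblad and C. Luo, A priori estimates for the compressible Euler equations for a liquid with free surface boundary and the incompressible limit, \emph{Comm. Pure Appl. Math.} 71 (2018), 1273--1333. Statements and numbering refer to arXiv:1611.05278.
\bibitem{Luo} C. Luo, On the motion of a compressible gravity water wave with vorticity, arXiv:1701.03987.
\bibitem{LZ} C. Luo and J. Zhang, Compressible gravity-capillary water waves with vorticity: local well-posedness, incompressible and zero-surface-tension limits, arXiv:2211.03600.
\bibitem{LuZ} T. Luo and R. Zhang, Hadamard local well-posedness for compressible liquids with a free surface, arXiv:2609.40163.
\bibitem{N} L. Nirenberg, Remarks on strongly elliptic partial differential equations, \emph{Comm. Pure Appl. Math.} 8 (1955).
\bibitem{R} R. Reilly, On the Hessian of a function and the curvatures of its graph, \emph{Michigan Math. J.} 20 (1973), 373--383.
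\bibitem{S} E. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{WZZ} W. Wang, Z. Zhang and W. Zhao, Well-posedness of the free boundary problem for the compressible Euler equations and the incompressible limit, \emph{Commun. Math. Anal. Appl.} 1 (2022).
\bibitem{W1} S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in 2-D, \emph{Invent. Math.} 130 (1997), 39--72.
\bibitem{W2} S. Wu, Well-posedness in Sobolev spaces of the full water wave problem in 3-D, \emph{J. Amer. Math. Soc.} 12 (1999), 445--495.
\bibitem{Z} J. Zhang, Local well-posedness and incompressible limit of the free-boundary problem in compressible elastodynamics, \emph{Arch. Ration. Mech. Anal.} 244 (2022).
\end{thebibliography}
\end{document}
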